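# Selfish Learning Needs No Extra Capacity in Queueing Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In strategic queueing, each queue uses a no-regret algorithm to choose where to send its packets. The best known general guarantees for bufferless service require twice the capacity that a central scheduler needs. In multi-hop networks they also require a redesigned utility function.

We remove both requirements. We give one local admission rule for servers under which selfish learners stabilize every network that a central scheduler can stabilize, provided their regret on long windows is small enough. A queue's reward is simply whether its packet was served. The servers use no payments, send no control messages, and know neither the arrival rates nor the slack. Backlogs are polynomially bounded.

We also settle an open problem of Fu, Hu and Lin. Under oldest-first service, the price of anarchy for patient queues on general bipartite graphs is exactly 2.

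## 1. Introduction

Say that a system *needs factor $c$* if selfish queues are guaranteed to be stable whenever a central scheduler could handle $c$ times the arrival rates.

### Previous results

- Gaitonde and Tardos [1] considered complete bipartite systems. They proved that no-regret queues need factor 2 when servers prefer the oldest packet, and that this is tight for that rule.
- Fu, Hu and Lin [3] extended factor 2 to all bipartite graphs. For acyclic multi-hop networks, they showed that oldest-first service with the natural 0/1 reward gives no finite factor. They recovered factor 2 by serving the longest queue first and changing the reward to a difference of queue lengths.
- Sentenac, Boursier and Perchet [4] and Freund, Lykouris and Weng [5] achieve factor 1 in single-hop systems. Their queues cooperate by running a prescribed protocol.
- In a different model, with one-packet server buffers [6], the tight factor relative to total capacity is $1/(1-\lambda_{\max})$ [7].
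- For patient queues, which fix a distribution over servers and minimize their long-run aging rate, the tight factor on complete bipartite graphs is $e/(e-1)$ [2]. For general bipartite graphs, [3] proved an upper bound of 2 and asked whether it is tight.

### New results

**Theorem 1** gives a local server rule with factor **1** for no-regret queues with the 0/1 reward. It holds on all directed networks, including those with cycles and edge-dependent service rates. To my knowledge, no local rule with a constant factor below 2 was known even for complete bipartite graphs.

**Theorem 2** shows that the bound of 2 for patient queues in [3] is tight.

**Proposition 3** shows that the requirement of low regret on windows, also made in [1, 3], cannot be replaced by low regret since time 0. Under that weaker assumption, no server rule beats factor 2.

As in [3], a server sees the true backlogs of the queues that send to it. Unlike the priority rules in [1, 3], our rule keeps state, uses the common slot counter, and sometimes declines all requests. The regret rate it tolerates is polynomially smaller than in those papers. I have not optimized the exponents.

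The rule uses several known ideas: backpressure weights [8], degraded service as a substitute for money [9], gradient updates of prices with the standard analysis [10], and epochs of negotiation followed by commitment [5]. The main new step is a local rounding procedure. It turns the arbitrary, possibly correlated play of the learners into a nearly maximum-weight matching.

## 2. Model and main theorem

### Networks

A network is a loopless directed graph on nodes $1,\dots,N$. Nodes without out-edges are *terminals*, and all other nodes are *queues*. Nodes with in-edges are *servers*, so a node can be both a queue and a server. Every queue has a path to a terminal.

Queue $i$ has arrival rate $\lambda_i\in[0,1)$ and backlog $Q_i(t)$, with $Q_i(0)=0$. Terminals always have backlog 0. Edge $(i,j)$ has service rate $\mu_{ij}\in(0,1]$. Slot $t$ proceeds as follows.

1. Each nonempty queue $i$ may send one request to an out-neighbor $j_i(t)$. The request shows the address $i$ and the *report* $Q_i(t)$.
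2. Each server admits at most one request. An admitted request on $(i,j)$ succeeds independently with probability $\mu_{ij}$. The packet then moves to $j$, or leaves if $j$ is a terminal.
3. Each queue $i$ independently receives a new packet with probability $\lambda_i$.

In one slot, a backlog falls by at most 1 and rises by at most 2. The system is *strongly stable* if $\sup_t \mathbb E\|Q(t)\|_1^a<\infty$ for every $a>0$.

Put $\mu_j=\max_i\mu_{ij}$ and $r_{ij}=\mu_{ij}/\mu_j$. Server $j$ knows its own ratios $r_{ij}$. In the models of [1, 3] all these ratios equal 1, so the servers need no rate information.

### Capacity

A *matching* is a set of edges with distinct tails and distinct heads. A *fractional matching* is a vector $z\ge0$ on the edges with row and column sums at most 1. By the Birkhoff–von Neumann theorem, it is a convex combination of matchings. The *slack* of the network is

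$$\varepsilon=\max_z\ \min_{\text{queues }i}\Big(\sum_j z_{ij}\mu_{ij}-\sum_l z_{li}\mu_{li}-\lambda_i\Big).$$

For $W\ge0$ vanishing on terminals, let $\mathrm{MW}(W)$ be the maximum weight of a matching under the weights $(W_i-W_j)\mu_{ij}$. The minimax theorem gives

$$\varepsilon=\min_{\|W\|_1=1}\big(\mathrm{MW}(W)-\lambda\cdot W\big).\tag{1}$$

Positive slack is necessary for strong stability under any policy. Indeed, suppose $\varepsilon\le0$ and let $W$ attain the minimum in (1). Since every queue reaches a terminal, $\mathrm{MW}(W)>0$, so $W_i\lambda_i>0$ for some $i$. The admitted requests form a matching, so $W\cdot Q(t)$ is a nonnegative submartingale. Its increments have conditional variance at least $W_i^2\lambda_i(1-\lambda_i)$. Hence its second moment grows at least linearly.

### Learners

Let $\mathcal F_t$ be the history before the requests of slot $t$. Let $U_{ij}(t)$ be the probability that a request from $i$ to $j$ would succeed, given $\mathcal F_t$ and the other queues' requests in slot $t$. It is 0 if $i$ is empty. Let $U_i(t)$ be this probability for the request that $i$ actually sends, or 0 if it sends none.

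Queue $i$ is a **$(\rho,C)$-learner** if, for all $s<t$ and all out-neighbors $j$,

$$\mathbb E\Big[\sum_{u=s}^{t-1}\big(U_{ij}(u)-U_i(u)\big)\,\Big|\,\mathcal F_s\Big]\le\rho(t-s)+C.\tag{2}$$

The assumption used in [1, 3] is that, given the past, regret on each consecutive window of length $w$ is at most $\varphi_\delta(w)=o(w)$ with probability $1-\delta$. This implies (2) with $\rho=\delta+\varphi_\delta(w)/w$ and $C=2w$.

Condition (2) is achievable with bandit feedback. EXP3 [11], restarted every $w$ slots, gives $\rho=O(\sqrt{N\log N/w})$ and $C=2w$.

### Main theorem

The rule assigns each sender a *share* $\alpha_i\in(0,1]$ such that the shares of any server's in-neighbors sum to at most 1. Let $D=\max_i1/\alpha_i$. The choice $\alpha_i=1/(i(i+1))$ works in every network and gives $D\le N(N+1)$. With this choice the rule has no parameters.

> **Theorem 1.** There is an absolute constant $c_0>0$ with the following property. Suppose a network has slack $\varepsilon>0$, every server follows the rule of Section 3, and every queue is a $(\rho,C)$-learner with
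> $$\rho\le c_0\Big(\frac{\varepsilon}{N^4D}\Big)^{7/2}.$$
> Then, for all $t$ and all $x\ge 0$,
> $$\Pr\big[\|Q(t)\|_2>x\big]\le A\exp\big(-(x/A)^{1/7}\big),$$
> where $A$ is bounded by a fixed polynomial in $N,D,C,1/\varepsilon$. In particular, the network is strongly stable and its expected backlog is polynomially bounded.

## 3. The server rule

Each server $j$ divides time into its own *frames*. The first frame starts at time 0.

**Starting a frame at time $s$.** Let $B$ be the maximum of $y-(s-u)$ over all reports $y$ that $j$ received at times $u<s$, or 0 if there were none. Set

$$M=2\max\{1,Q_j(s),B\},$$

and let $K$ be the largest of $1,2,4,\dots$ with $K^7\le M$. The next frame is scheduled to start at the first multiple of $K^5$ after $s$. The current frame begins *open*, with price $\theta=0$.

**In each slot**, apply the first case that holds.

1. **Alarm.** If some report exceeds $M$, admit a request with the largest report. Start a new frame in the next slot.

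2. **Open frame.** Call a request from $i$ *eligible* if $Q_i-Q_j>\theta/r_{ij}$. Admit each eligible request with probability
$$\alpha_i\,\frac{Q_i-Q_j-\theta/r_{ij}}{Q_i},$$
using mutually exclusive events. This is possible because the shares sum to at most 1. If $n$ requests were eligible, update
$$\theta\leftarrow\Big(\theta+\frac{M}{K^2}(n-1)\Big)^+.$$

3. **Closed frame.** Admit the request of the frame's *partner*, if it has a partner and that queue sent a request. Admit no other request.

**Closing.** Divide the open part of a frame into consecutive *windows* of $K^3$ slots. After each complete window, if the frame continues, close it with probability $1/K$.

On closing, let $n_i$ be the number of eligible requests from $i$ in that window. Choose $i$ as the partner with probability
$$\frac{n_i}{\max\{K^3,\sum_l n_l\}}.$$
With the remaining probability, choose no partner. All random choices use fresh private coins.

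**Why the rule works.** At an open server, queue $i$ succeeds with probability

$$\frac{\alpha_i}{Q_i}\big((Q_i-Q_j)\mu_{ij}-\mu_j\theta\big)^+.\tag{3}$$

The factor $\alpha_i/Q_i$ does not depend on $j$. A queue maximizing its success probability therefore acts like a buyer whose values are the backpressure weights. The price updates then make the average play a nearly optimal fractional matching.

Open frames waste capacity, so each server soon commits to a partner. The random closing times ensure that servers usually commit one at a time. Between commitments, the remaining open servers solve the residual matching problem.

## 4. Proof of Theorem 1

Condition (2) weakens as $\rho$ grows, so we may take $\rho=c_0(\varepsilon/(N^4D))^{7/2}$. All constants in $O(\cdot)$ are absolute.

### 4.1 Scales

Fix a time $t_0$ and condition on $\mathcal F_{t_0}$. Put $W=Q(t_0)$ and $q=\|W\|_\infty$. We assume $q\ge q_0$, where $q_0$ is a sufficiently large polynomial in $N,D,C,1/\varepsilon$.

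Let $\kappa$ and $k$ be the largest powers of two with $\kappa^7\le4q$ and $k^7\le\rho q$. Set

$$T=\kappa^6,\qquad I=[t_0,t_0+T).$$

Then $\kappa/k=O(\rho^{-1/7})$ and $T\le4q/k$. For large $q_0$ we also have $T\le\rho q/4$ and $k^2\ge N$. Throughout $I$ we have $|Q_i(t)-W_i|\le2T$.

We write $\xi$ for any nonnegative quantity at most $P/k$, where $P$ is a fixed polynomial in $N,D,C,1/\rho$. Its value may change from line to line. Since $k>(\rho q)^{1/7}/2$, a polynomial choice of $q_0$ makes any such quantity smaller than $\varepsilon/4$.

**Periods.** A backlog falls by at most 1 per slot, so a frame starting at $s$ has $M\le2\max\{1,\|Q(s)\|_\infty\}$. Frames starting in $I$ therefore have $M\le4q$ and $K\le\kappa$. A frame in progress at $t_0$ satisfies $K^7\le2(q+K^5)$, which also gives $K\le\kappa$.

It follows that every server starts a frame at every multiple of $\kappa^5$ in $I$. A *period* is an interval $[a\kappa^5,(a+1)\kappa^5)\subseteq I$ with $a$ an integer. The periods cover all but at most $T/\kappa$ slots of $I$.

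**Terminology.**

- Queue $i$ is *heavy* if $W_i\ge2\rho q$, and *light* otherwise. Throughout $I$, heavy backlogs exceed $\rho q$ and light backlogs are at most $3\rho q$.
- A frame is *slow* if $M\ge\rho q$, and *fast* otherwise. Slow frames have $k\le K\le\kappa$.
- An alarm is *major* if its largest report exceeds $\rho q$. Every alarm in a slow frame is major.

**Counting slow frames.** Suppose $i$ causes a major alarm at $j$ with report $y>\rho q\ge4T$. Every later frame of $j$ in $I$ has $M\ge2(y-T)\ge y+2T$, so $i$ causes no further alarm at $j$ in $I$. Thus each server has at most $N$ major alarms in $I$.

A slow frame ends at a multiple of $k^5$ or by a major alarm. The total number of slow frames in a period is therefore at most

$$R:=N\big((\kappa/k)^5+N\big)=O(N^2\rho^{-5/7}).\tag{4}$$

Call an interval *quiet* if it contains no major alarm and no slow frame starts, closes or ends between two of its slots. In any family of disjoint subintervals of a period, at most $4R$ are not quiet.

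**Prices.** The price can rise only when some request is eligible, which requires $\theta<M$. In a slow frame, one update changes it by at most $MN/K^2\le M$. Hence, in a slow frame of a period, $0\le\theta\le2M\le8q$, and $\theta$ changes by at most $4qN/k^2$ per slot.

### 4.2 A potential for partial commitments

Fix a period. The *state* $\sigma_t$ gives each server one of four labels:

- *fast*, if its frame is fast;
- *trading*, if its frame is slow and open;
- *tied to $i$*, if its frame is slow and closed with heavy partner $i$;
- *idle*, if its frame is slow and closed with a light partner or none.

Fast and trading servers are called *free*. For an edge $(i,j)$ with $i$ heavy, put

$$w_{ij}=(W_i-W_j)\mu_{ij},\qquad c_{ij}=W_i\mu_{ij}/\alpha_i,\qquad b_{ij}=c_{ij}-w_{ij}.$$

Note that $W_j\mu_{ij}\le b_{ij}\le Dq$.

For a state $\sigma$, define a weighted graph $H(\sigma)$. It contains the edges $(i,j)$ with $i$ heavy and $j$ free, with weight $v_{ij}=w_{ij}$. It also contains the *tied edges* $(i,j)$, where $j$ is tied to $i$, with weight $v_{ij}=c_{ij}$. Several servers may be tied to the same queue.

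Let $\mathrm{OPT}(\sigma)$ be the maximum weight of a matching in $H(\sigma)$, and define

$$\Psi(\sigma)=\mathrm{OPT}(\sigma)-\sum_{(i,j)\text{ tied}}b_{ij}.$$

At the start of the period all servers are free. Call the corresponding value $\Psi_0$. Dropping the light senders from a matching costs at most $2N\rho q$, so (1) gives

$$\Psi_0\ge\lambda\cdot W+\varepsilon\|W\|_1-2N\rho q.\tag{5}$$

**Lemma 1.** Making a server free does not decrease $\Psi$. Making a free server tied or idle decreases $\Psi$ by an amount in $[0,2Dq]$.

*Proof.* Freeing an idle server only adds edges. When a server $j$ tied to $i$ is freed, every matching remains available and loses at most $b_{ij}$, while the subtracted sum drops by $b_{ij}$. This proves the first claim and the lower bound in the second.

For the upper bound, deleting the edge into $j$ from an optimal matching costs at most $q$, and the subtracted sum grows by at most $Dq$. ∎

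### 4.3 Learners choose nearly best offers

Let $p_j(t)=\mu_j\theta_j(t)$ if $j$ is trading, and $p_j(t)=0$ otherwise. For an edge $(i,j)$ with $i$ heavy, define the *offer*

$$e_{ij}(t)=\begin{cases}w_{ij}-p_j(t)&\text{if $j$ is trading},\\ c_{ij}&\text{if $j$ is fast or tied to $i$},\\ 0&\text{otherwise.}\end{cases}$$

Let $X_{ij}(t)=1$ if $i$ sends a request to $j$ and either $j$ is tied to $i$, or $j$ is trading and the request is eligible. Otherwise let $X_{ij}(t)=0$. Define

$$g_i(t)=\max\{0,\max_je_{ij}(t)\},\qquad d_i(t)=g_i(t)-\sum_jX_{ij}(t)e_{ij}(t).$$

We always have $0\le d_i(t)=O(Dq)$. Let $d(t)=\sum_{i\text{ heavy}}d_i(t)$, and let $\bar d(J)$ be its average over an interval $J$.

Every edge of $H(\sigma_t)$ satisfies $v_{ij}\le g_i(t)+p_j(t)$. Therefore

$$\mathrm{OPT}(\sigma_t)\le\sum_{i\text{ heavy}}g_i(t)+\sum_jp_j(t).\tag{6}$$

**Lemma 2.** Let $J=[s,s+h)$ lie in the period, where $h\ge k^2$ is an $\mathcal F_s$-measurable multiple of $k$. Then
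$$\mathbb E[\bar d(J)\mid\mathcal F_s]\le ND\rho q+\xi q.$$

*Proof.* We first show that in a slot without a major alarm, every heavy $i$ and every out-neighbor $j$ satisfy

$$\frac{W_i}{\alpha_i}U_{ij}\ge e_{ij}-6T,\qquad \frac{W_i}{\alpha_i}U_i\le\sum_lX_{il}e_{il}+6T.\tag{7}$$

Suppose first that $Q_i$ exceeds the value $M$ at $j$. This is always so when $j$ is fast. Since there is no major alarm, $i$ did not send to $j$, and every actual report at $j$ is at most $\max\{M,\rho q\}<Q_i$. A request from $i$ would therefore have been admitted. So $(W_i/\alpha_i)U_{ij}=c_{ij}\ge e_{ij}$.

Otherwise $j$ is slow, and it has no alarm whether or not $i$ sends to it.

- If $j$ is closed, then $(W_i/\alpha_i)U_{ij}=e_{ij}$.
- If $j$ is trading and a request from $i$ would be eligible, then (3) gives $|(W_i/\alpha_i)U_{ij}-e_{ij}|\le6T$. Here we use $U_{ij}\le\alpha_i$ and $|Q_l-W_l|\le2T$.
- If $j$ is trading and the request would not be eligible, then $U_{ij}=X_{ij}=0$ and $e_{ij}\le4T$.

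These cases prove (7).

Now split $J$ into blocks of length $k$. For a heavy $i$ and a block, let $j^*$ maximize $e_{ij}$ in the block's first slot. If all offers are negative, let $j^*$ be a dummy option with $e=U=0$, for which (2) is trivial.

In a quiet block, each offer changes by at most $4qN/k$. By (7), every slot of such a block satisfies

$$d_i(t)\le\frac{W_i}{\alpha_i}\big(U_{ij^*}(t)-U_i(t)\big)+12T+\frac{8qN}{k}.$$

In any other block, the same inequality holds with an additional $O(Dq)$. Such blocks make up at most a fraction $4Rk/h\le4R/k$ of $J$.

The choice of $j^*$ is determined at the start of its block, so (2) applies to every block. Averaging over $J$ bounds the expected average of $d_i$ by $Dq(\rho+C/k)+\xi q$. Now sum over $i$. ∎

### 4.4 Commitments lose little

**Lemma 3.** Let $J$ be a complete quiet window of a trading server $j$, and let $\sigma$ be the state during $J$. Let $\sigma'$ result from closing $j$ alone at the end of $J$. Taking expectation only over the choice of partner,
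$$\Psi(\sigma)-\mathbb E\,\Psi(\sigma')\le\bar d(J)+3N^2\rho q+\xi q.$$

*Proof.* Let $h=|J|\ge k^3$, and write $\langle\cdot\rangle$ for the average over $J$. Put $x_{il}=\langle X_{il}\rangle$.

*Step 1: the average play is nearly optimal.* Consider any trading server $l$, with parameters $M_l,K_l$ and step size $\eta=M_l/K_l^2$. Let $n(t)$ be its number of eligible requests. Since $J$ is quiet, $l$ updates its price in every slot of $J$. Each update $\theta\to\theta'$ satisfies

$$\theta'\ge\theta+\eta(n-1),\qquad \theta'^2\le\theta^2+2\eta\theta(n-1)+\eta^2N^2.$$

Summing over $J$ and using $0\le\theta\le2M_l$ gives

$$\langle n\rangle\le1+\zeta,\qquad \langle\theta(n-1)\rangle\ge-\frac{2M_lK_l^2}{h}-\frac{M_lN^2}{2K_l^2}\ge-\xi q,\tag{8}$$

where $\zeta:=2\kappa^2/k^3$ is itself of the form $\xi$.

An eligible request from a light queue forces $\theta\le3\rho q$. Hence $\theta\sum_iX_{il}\ge\theta n-3N\rho q$ in every slot. With (8), this gives

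$$\Big\langle p_l\sum_iX_{il}\Big\rangle\ge\langle p_l\rangle-3N\rho q-\xi q.$$

Whenever $X_{il}=1$ we have $v_{il}=e_{il}+p_l$. Using (6),

$$v\cdot x=\Big\langle\sum_i(g_i-d_i)+\sum_lp_l\sum_iX_{il}\Big\rangle\ge\mathrm{OPT}(\sigma)-\bar d(J)-3N^2\rho q-\xi q.\tag{9}$$

*Step 2: rounding at $j$.* By (8), $x'=x/(1+\zeta)$ is a fractional matching of $H(\sigma)$. Let $\pi$ be a random matching with marginals $x'$. Then $\mathbb E\,v(\pi)\ge v\cdot x-\zeta NDq$.

By (8) again, $j$ chooses a heavy queue $i$ with probability between $x'_{ij}$ and $x_{ij}$. We can therefore couple this choice with $\pi$ so that the partner is $i$ whenever $(i,j)\in\pi$.

Under this coupling, $\pi$ is a matching of $H(\sigma')$. If $\pi$ contains $(i,j)$, then passing to $\sigma'$ raises both its weight and the subtracted sum by $b_{ij}$. So, with $v$ still denoting the weights of $H(\sigma)$,

$$\Psi(\sigma')\ge v(\pi)-\sum_{(i,l)\text{ tied in }\sigma}b_{il},$$

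unless the partner is heavy and $\pi$ has no edge into $j$. That exception has probability at most $\sum_i(x_{ij}-x'_{ij})\le\zeta$ and costs at most $Dq$. Take expectations and apply (9). ∎

**Lemma 4.** In a period, the expected number of slots with a trading server is at most $R\kappa^4$. Moreover,
$$\mathbb E\max_t\big(\Psi_0-\Psi(\sigma_t)\big)\le O(N^4D\rho^{2/7})\,q+\xi q.$$

*Proof.* A frame with parameter $K$ begins at most $K$ windows in expectation, because each window after the first requires a failed closing coin. Summing over all windows $J$ begun in slow frames of the period, and writing $K_J$ for the frame's parameter,

$$\mathbb E\sum_J\frac1{K_J}\le R.\tag{10}$$

A window has at most $K_J^3\le\kappa^4/K_J$ slots. This proves the first claim.

At each slot boundary, process closings first and frame endings second. A server starting a frame is free, and closing a fast frame does not change the state. By Lemma 1, only closings of slow frames can decrease $\Psi$, each by at most $2Dq$. There are three kinds.

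1. *Closings after a window that is not quiet.* Each server has at most $4R$ such windows, and each leads to a closing with probability at most $1/k$. The expected number of these closings is at most $4NR/k$.

2. *Closings simultaneous with another slow closing.* There are at most $R$ slow closings in all, and the coins at one boundary are independent. The expected number of these closings is at most $NR/k$.

3. *All other closings.* By Lemma 3, their expected total cost is at most
$$\mathbb E\sum_J\frac1{K_J}\big(\bar d(J)+3N^2\rho q+\xi q\big),$$
with the sum over complete quiet windows of slow frames.

The first two kinds cost $\xi q$ in expectation.

In the third sum, all terms are nonnegative. We may therefore extend it to every window begun in a slow frame whose $K_J^3$ scheduled slots lie in the period, taking $\bar d(J)$ over those scheduled slots. Membership in this larger family is determined when the window starts. Lemma 2 and (10) then bound the sum by

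$$R\,(ND\rho+3N^2\rho+\xi)\,q.$$

Now use (4). ∎

### 4.5 Negative drift

**Lemma 5.** If $c_0$ is small enough and $q\ge q_0$, then
$$\mathbb E\big[\|Q(t_0+T)\|_2\mid\mathcal F_{t_0}\big]\le\|W\|_2-\varepsilon T/4.$$

*Proof.* Put $G(t)=\sum_i(W_i-W_{j_i(t)})U_i(t)$, summed over the queues that send a request. The expected change of $W\cdot Q$ in slot $t$ is $\lambda\cdot W-\mathbb E\,G(t)$.

Call a slot of a period *good* if it has no trading server and no major alarm. We claim that in every good slot

$$G(t)\ge\Psi(\sigma_t)-d(t)-4NT.\tag{11}$$

In a good slot, a heavy queue $i$ can succeed only at a server tied to it. Hence

$$W_iU_i=\alpha_i(g_i-d_i)\ge\alpha_ig_i-d_i,\qquad \sum_{i\text{ heavy}}W_{j_i}U_i\le\sum_{(i,j)\text{ tied}}W_j\mu_{ij}.$$

Here $\alpha_ig_i$ is the maximum of $W_i\mu_{ij}$ over out-neighbors $j$ that are fast or tied to $i$, or 0 if there are none.

Now evaluate $\Psi(\sigma_t)$ using an optimal matching.

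- A tied edge in the matching contributes $c_{ij}-b_{ij}=W_i\mu_{ij}-W_j\mu_{ij}$.
- A tied edge outside the matching contributes $-b_{ij}\le-W_j\mu_{ij}$.
- A matched edge into a fast server contributes $w_{ij}\le W_i\mu_{ij}$.

Therefore
$$\Psi(\sigma_t)\le\sum_{i\text{ heavy}}\alpha_ig_i-\sum_{(i,j)\text{ tied}}W_j\mu_{ij},$$
and the heavy queues contribute at least $\Psi(\sigma_t)-d(t)$ to $G(t)$.

Next consider the light queues. If $j$ can admit $i$, then $Q_i(u)>Q_j(u')$ for some times $u,u'$ in the current frame of $j$. For an alarm, this holds because $M$ is at least $j$'s backlog at the start of the frame. In the other cases it follows from eligibility, now or earlier in the frame. So $W_i-W_j\ge-4T$, and each light queue contributes at least $-4T$. This proves (11).

In every other slot of $I$ we have $G(t)\ge-Nq\ge\Psi_0-2Nq$. By Lemma 4 and the count of major alarms, the expected fraction of such slots is at most $\xi$.

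Apply Lemma 2 to each whole period, and combine it with Lemma 4, (5) and (11). With $\Delta=Q(t_0+T)-W$, we get

$$\mathbb E[W\cdot\Delta]\le-T\Big(\varepsilon\|W\|_1-O(N^4D\rho^{2/7})\,q-\xi q\Big).$$

We have $N^4D\rho^{2/7}=c_0^{2/7}\varepsilon$ and $q\le\|W\|_1$. For small $c_0$ and large $q_0$, the right side is at most $-\varepsilon T\|W\|_1/2$.

Finally,
$$\|W+\Delta\|_2\le\|W\|_2+\frac{2W\cdot\Delta+\|\Delta\|_2^2}{2\|W\|_2},\qquad \|\Delta\|_2^2\le4NT^2.$$
The expected change in the norm is thus at most $-\varepsilon T/2+2NT^2/q$. This is at most $-\varepsilon T/4$ for large $q_0$. ∎

### 4.6 The tail bound

The interval length $T$ in Lemma 5 depends on the backlog, so we derive the tail bound directly.

Let $V(t)=\|Q(t)\|_2$ and $\beta=2\sqrt N$. Then $V$ changes by at most $\beta$ per slot. Fix $t$ and $x\ge\max\{2\sqrt Nq_0,4\beta\}$.

For $s<t$, let $E_s$ be the event that $V(s)\le3x/4$, that $V>x/2$ throughout $[s,t]$, and that $V(t)>x$. If $V(t)>x$, then $E_s$ holds for some $s$ with $\ell:=t-s\ge x/(4\beta)$.

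Fix such an $s$ and condition on a history with $V(s)\le3x/4$. Put $s_0=s$ and $s_{n+1}=s_n+T_n$, where $T_n$ is the interval length associated with $Q(s_n)$. Stop at the first index $\nu$ with $s_\nu\ge t$ or $V(s_\nu)\le x/2$.

Before stopping, $\|Q(s_n)\|_\infty\ge q_0$ and $V(s_n)\le3x/4+\beta\ell\le4\beta\ell$. So Lemma 5 applies, and

$$T_n\le\bar T:=(16\beta\ell)^{6/7}.$$

The increment $V(s_{n+1})-V(s_n)$ has absolute value at most $\beta T_n$ and conditional mean at most $-\varepsilon T_n/4$. Put $a=\varepsilon/(4\beta^2\bar T)$. By Hoeffding's lemma,

$$Z_n=\exp\Big(a\big[V(s_n)-V(s)+\varepsilon(s_n-s)/8\big]\Big),$$

stopped at $\nu$, is a supermartingale with $Z_0=1$.

On $E_s$ we have $t\le s_\nu\le t+\bar T$, and hence $V(s_\nu)\ge V(s)-\beta\bar T$. Markov's inequality gives

$$\Pr[E_s]\le\exp\big(a\beta\bar T-a\varepsilon\ell/8\big)\le2\exp\big(-c_1\varepsilon^2\beta^{-3}\ell^{1/7}\big)$$

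for an absolute constant $c_1>0$.

Summing over $\ell\ge x/(4\beta)$ gives the stated bound with a polynomial $A$. Enlarging $A$ makes the bound trivial for the remaining small values of $x$. This proves Theorem 1. ∎

## 5. Patient queues need factor 2

We now return to oldest-first service on bipartite graphs, with $\mu_{ij}=\mu_j$.

In the *patient game* [2, 3], queue $i$ fixes a distribution $p_i$ over its adjacent servers and samples from it independently in every slot. Its cost is the limit, as $t\to\infty$, of the age of its oldest packet divided by $t$. Define

$$F_p(S)=\sum_j\mu_j\Big(1-\prod_{i\in S}(1-p_{ij})\Big),\qquad f(p)=\min_{S\ne\emptyset}\frac{F_p(S)}{\sum_{i\in S}\lambda_i}.$$

We use the following part of [2, Theorem 4.1]: *if $f(p)<1$, then every queue in the largest minimizing set has cost $1-f(p)$ almost surely.* This applies to incomplete graphs, since missing edges only restrict the strategies.

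> **Theorem 2.** For every $c<2$ there is a bipartite system that has positive slack at arrival rates $c\lambda$, but at rates $\lambda$ has a Nash equilibrium in which every queue has positive cost. With the upper bound of [3, Section 5], the price of anarchy of the patient game on bipartite graphs is exactly 2.

*Proof.* Fix an integer $k\ge2$ and a small $a>0$. Put $b=k+1$, $L=k^2$ and $m_\ell=k^{-\ell}$. At the end we divide all arrival and service rates by 4. This makes them probabilities and changes no ratio.

**The system.** The queues are the nodes of the complete $b$-ary tree of depth $L$, which has $n=b^L$ leaves. There are three kinds of servers.

- Each node at depth $\ell$ has a *private* server of rate $m_\ell$.
- Each internal node at depth $\ell$ has a *family* server of rate $m_\ell(1-a)^{-b}$, adjacent to that node and its children.
- One *hub* of rate 2 is adjacent to the root and all leaves.

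**The profile.** Define $z\in(0,1)$ by $2(1-z)^{n-1}=m_L$.

- Each internal node uses its own family server with probability $1-(1-a)/k$.
- Each non-root node uses its parent's family server with probability $a$.
- Each leaf uses the hub with probability $z$.

Every node puts its remaining probability on its private server. For small $a$, this defines a valid profile $p$.

**No deviation increases total service.** Let $\mathcal Q$ be the set of all queues. The function $F_p(\mathcal Q)$ is affine in $p_i$, and the coefficient of $p_{ij}$ is $\mu_j\prod_{r\ne i}(1-p_{rj})$. For a node at depth $\ell$, the coefficients are as follows.

| Server | Coefficient |
|---|---|
| Private | $m_\ell$ |
| Own family | $m_\ell(1-a)^{-b}(1-a)^b=m_\ell$ |
| Parent's family | $m_{\ell-1}(1-a)^{-b}\cdot\frac{1-a}{k}\cdot(1-a)^{b-1}=m_\ell$ |
| Hub, for a leaf | $2(1-z)^{n-1}=m_L$ |
| Hub, for the root | $2(1-z)^n<m_0$ |

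Every queue uses only servers with the maximum coefficient. So no unilateral deviation increases $F_p(\mathcal Q)$.

**Arrival rates.** Let $x_i$ be the service rate that $i$ would receive if all queues sent according to $p$ and each server picked a uniformly random requester. Then $\sum_{i\in S}x_i\le F_p(S)$ for every $S$, with equality for $S=\mathcal Q$.

The inequality is strict for every nonempty proper $S$. Indeed, some parent and child lie on opposite sides of $S$, and with positive probability both send to the parent's family server.

Set $\lambda=(1+1/k)x$. Then $f(p)=k/(k+1)$, and $\mathcal Q$ is the only minimizing set. Every queue has cost $1/(k+1)$.

**The profile is an equilibrium.** Suppose $i$ deviates. Sets not containing $i$ keep their ratios, which exceed $k/(k+1)$. The ratio of $\mathcal Q$ remains at most $k/(k+1)$. Hence every minimizing set contains $i$, and the cost of $i$ is at least $1/(k+1)$.

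**A central schedule nearly doubles every rate.** As $a\to0$, we have $x_i\to m_\ell$ for an internal node at depth $\ell$. For a leaf, symmetry bounds the limit by

$$m_L+2/n\le m_L(1+2^{1-k}),$$

because $nm_L=(1+1/k)^{k^2}\ge2^k$.

Give the hub to the root, which then receives rate $2m_0$. Let every other node use its parent's family server a fraction $1/b$ of the time, and its private server otherwise. This is a fractional matching. A non-root node at depth $\ell$ receives at least

$$\frac{m_{\ell-1}}{b}+\Big(1-\frac1b\Big)m_\ell=\frac{2k}{k+1}\,m_\ell.$$

So, in the limit $a\to0$, every queue's service rate is at least

$$\frac{2k^2}{(k+1)^2(1+2^{1-k})}$$

times its arrival rate. Choose $k$ so that this exceeds $c$, and then choose $a$ small enough. ∎

## 6. Regret since time 0 is not enough

The instance below is a variant of the tight example in [1].

> **Proposition 3.** For every $c<2$ there are a complete bipartite system with positive slack at rates $c\lambda$ and strategies for its queues such that, under every server rule, almost surely:
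>
> 1. every queue has regret at most $o(t)$ on $[0,t)$ against every fixed server;
> 2. $\limsup_t\|Q(t)\|_1/t>0$.

*Proof.* Take $n$ queues of rate $(n+1)/n^2$. Server 1 has rate 1, and $n-1$ further servers have rate $1/n$. Rotating the queues among the servers gives each queue rate $(2n-1)/n^2$. For large $n$, this exceeds $c$ times its arrival rate.

Divide time into blocks, where block $r$ has length $r$. Consider a block starting at time $s$. A queue that has cleared at least $s/n$ packets *commits* to server 1 for that block. Otherwise it runs a fresh copy of EXP3.P [11] with failure probability $r^{-2}$.

EXP3.P has regret $O(\sqrt{rn\log(rn)})$ on such a block, except with probability $r^{-2}$. By Azuma's inequality and the Borel–Cantelli lemma, the total regret over any collection of learning blocks before time $t$ is almost surely at most $o(t)$.

Committed blocks add no regret against server 1. For any other server $j$, let $s$ be the start of the last committed block before $t$. On $[0,s)$, server $j$ offers total expected reward at most $s/n$, while the queue cleared at least $s/n$ packets. By the martingale strong law, its regret there is at most $o(t)$. The rest of $[0,t)$ consists of complete learning blocks and $O(\sqrt t)$ other slots. This proves the first claim.

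Suppose $\|Q(t)\|_1=o(t)$ with positive probability. On that event, by the strong law of large numbers, each queue has cleared more than $t/n$ packets for all large $t$. All queues then commit forever, so at most one packet leaves per slot. But packets arrive at total rate $1+1/n$, a contradiction. ∎
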